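\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{problem}{The reverse Alexandrov--Fenchel problem}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}

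\numberwithin{equation}{section}

\title[Reverse Alexandrov--Fenchel inequalities]{Reverse Alexandrov--Fenchel inequalities for $\lambda$-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex body in $\R^n$ is \emph{$\lambda$-convex} if it is an intersection of balls of radius $1/\lambda$. For $k<l$, we study how small the $l$-th intrinsic volume of such a body can be when the $k$-th one is prescribed. The pair $(k,l)=(n-1,n)$ is the subject of \emph{Borisenko's Conjecture}, which was recently confirmed.

We show that, for every pair, the minimum is attained up to a small factor by a \emph{$j$-lens}, i.e., the $\lambda$-convex hull of a $j$-dimensional disc. For bodies of a given size, the factor is independent of the dimension when $k\le n/2$, and it is always at most polynomial in $n$. In particular, we find the least volume for a given mean width up to a dimension-free constant. The lens and the spindle both exceed it by an exponential factor.

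The same method solves Bezdek's Mahler-type problem for $\lambda$-convex bodies up to a dimension-free constant. We also find the exact minimizers, in every dimension, among large bodies and among bodies of small mean width.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\lambda>0$. A convex body $K\subset\R^n$ is called \emph{$\lambda$-convex} if it is an intersection of balls of radius $1/\lambda$. For a smooth body, this means that all principal curvatures of $\partial K$ are at least $\lambda$. After rescaling we may take $\lambda=1$, and we do so throughout. Accounts of this class of bodies can be found in \cite{AAF,BLN}.

We write $|K|$ for the volume of $K$, $V_i(K)$ for its intrinsic volumes, and $\B$ for the unit ball. Put
\[
v_i(K)=\frac{V_i(K)}{V_i(\B)},\qquad r_i(K)=v_i(K)^{1/i}.
\]
Thus $2r_1(K)$ is the mean width and $r_n(K)$ is the volume radius. By the Alexandrov--Fenchel inequalities, $r_l(K)\le r_k(K)$ for $k<l$, with equality for balls. An estimate in the opposite direction is impossible for general convex bodies, but a lower curvature bound prevents a body from collapsing.

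\begin{problem}
Let $1\le k<l\le n$. Among all $1$-convex bodies in $\R^n$ with a given value of $V_k$, find those for which $V_l$ is smallest.
\end{problem}

For surface area and volume, that is, for $(k,l)=(n-1,n)$, Borisenko conjectured that the answer is the \emph{lens}, the intersection of two unit balls. This was proved for $n=2$ in \cite{BorDr} (see also \cite{FKV}), for $n=3$ in \cite{DT}, and for three-dimensional space forms by Drach, Solanes and Tatarko \cite{DST}. Drach and Tatarko \cite{DT26} have now settled it in all dimensions and all space forms.

For $l=n$ and arbitrary $k$, the problem is posed, in an equivalent form, in the survey \cite{BLN}. To our knowledge, no pair other than $(n-1,n)$ has been solved, even asymptotically. The closest results are the sharp comparisons of the inradius with volume \cite{Bez21}, surface area \cite{DT} and mean width \cite{DTB}. For general convex bodies, it is shown in \cite{PPV} that $r_k$ is nearly constant for $k$ below a critical index.

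In this paper we treat all pairs $(k,l)$. The answer involves a whole family of bodies. For $1\le j\le n-1$ and $0<a\le1$, the \emph{$j$-lens} of radius $a$ (see \cite{AAF}) is
\[
L_j(a)=\left\{(x',x'')\in\R^j\times\R^{n-j} : |x'|^2+(|x''|+b)^2\le1\right\},\qquad b=\sqrt{1-a^2},
\]
or any congruent body. It is the smallest $1$-convex body containing a $j$-dimensional disc of radius $a$. For $j=n-1$ it is a lens, and for $j=1$ it is a \emph{spindle}. The letters $a$ and $b$ will always be related by $a^2+b^2=1$.

\begin{main}[Reverse Alexandrov--Fenchel inequality]
For every $w_0>0$ there is a constant $C=C(w_0)$ with the following property. Let $1\le k<l\le n$, and let $K\subset\R^n$ be a $1$-convex body with $r_k(K)\ge w_0$. Then there is a $j$-lens $L$, with $k\le j\le n-1$, such that
\[
V_k(K)=V_k(L)\qquad\text{and}\qquad V_l(K)\ge\left(\frac{n-k}{2n}\right)^{C}V_l(L).
\]
\end{main}

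The factor is not raised to the power $n$. It is at least $4^{-C}$ when $k\le n/2$, while the competing values of $V_l$ can differ by exponential factors. To make this explicit for mean width and volume, define
\begin{gather*}
J(\alpha,q)=\left(\frac{\alpha}{1-q^2}\right)^{\alpha/2}\left(\frac{1-\alpha}{q^2}\right)^{(1-\alpha)/2},\\
\Psi(w)=\inf\left\{(1-qb)\,J(\alpha,q) : \alpha,a,q\in(0,1),\ \alpha a^2\ge w^2\right\},\qquad 0<w<1.
\end{gather*}

\begin{lettered}[Reverse Urysohn inequality]
\label{Thm:A}
Let $0<w<1$. Every $1$-convex body $K\subset\R^n$ of mean width $2w$ satisfies
\[
|K|\ge\frac1{\sqrt2}\,\Psi\left(w-\frac{w}{2n}\right)^n|\B|.
\]
Moreover, $0<\Psi(w)<w$, and the least volume $m_n(w)$ of such a body satisfies
\[
C^{-1}\Psi(w)^n|\B|\le m_n(w)\le C\,\Psi(w)^n|\B|,
\]
where $C$ depends only on $w$.
\end{lettered}

The upper bound comes from $j$-lenses for which $j/n$ tends to a number strictly between $0$ and $1$. For instance, a numerical evaluation gives $\Psi(1/2)\approx0.378$, with $j\approx0.68n$. For comparison, Schramm's lower bound \cite{Schramm} for the volume radius in the smaller class of bodies of constant width $1$ tends to $(\sqrt3-1)/2\approx0.366$.

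Our method also applies to the \emph{dual body} $K^c=\{y : K\subseteq y+\B\}$. Bezdek asked for the minimum of $V_k(K^c)$ when $|K|$ is given (see \cite{Bez23,BLN}). This is the analogue of Mahler's problem for $1$-convex bodies.

\begin{lettered}[Mahler-type inequality]
\label{Thm:B}
For every $w_0>0$ there is a constant $C=C(w_0)$ with the following property. Let $1\le k\le n$, and let $K\subset\R^n$ be a $1$-convex body with $w_0\le r_n(K)\le1-w_0$. Then there is a $j$-lens $L$ such that $|K|=|L|$ and $V_k(K^c)\ge C^{-1}V_k(L^c)$.
\end{lettered}

We do not determine the exact minimizers in general, and for $k=n-1$ the theorem of \cite{DT26} is more precise than ours. We do determine them in the two ranges below. It follows that, in every dimension $n\ge3$, the body of least volume for a given mean width changes its type as the mean width grows.

\begin{lettered}[Exact minimizers]
\label{Thm:C}
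For every $n\ge2$ there is $\eps_n>0$ with the following property. Let $1\le k<l\le n$, and let $K,L\subset\R^n$ be $1$-convex bodies with $V_k(K)=V_k(L)$. Assume that either
\begin{enumerate}
\item $r_k(K)\ge1-\eps_n$ and $L$ is a lens, or
\item $k=1$, $r_1(K)\le\eps_n$ and $L$ is a spindle.
\end{enumerate}
Then $V_l(K)\ge V_l(L)$, with equality if and only if $K$ is congruent to $L$.
\end{lettered}

The main tool is a monotonicity formula for the Moreau envelopes of a strongly convex function (Theorem~\ref{Thm:Mono}). We apply it to a function whose sublevel sets are the parallel bodies of $K$. At one value of the parameter the monotone quantity is bounded below in terms of $V_k(K)$, and at a later value it is bounded above in terms of $V_l(K)$.

\section{Preliminaries}

In this section, we collect the facts we need about $1$-convex bodies, their intrinsic volumes, and $j$-lenses. Our reference for mixed volumes is \cite{Sch}.

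For $x>0$, put $\sigma(x)=\Gamma(x+1)e^xx^{-x}$. It is classical that $\sigma(x)$ increases and $\sigma(x)/\sqrt x$ decreases. Hence
\begin{equation}
\label{Eq:Stirling}
1\le\frac{\sigma(x)}{\sigma(x/2)}\le\sqrt2,\qquad \kappa_x:=\frac{\pi^{x/2}}{\Gamma(1+x/2)}=\frac{(2\pi e/x)^{x/2}}{\sigma(x/2)}.
\end{equation}
Note that $\kappa_n=|\B|$, and that $\log\kappa_x$ is concave on $[0,\infty)$.

\subsection{$1$-convex bodies}

Let $K$ be a $1$-convex body. By \cite[Section~1]{AAF}, we have $K^{cc}=K$ and $K+(-K^c)=\B$. Moreover, $x-u\in K^c$ whenever $u$ is an outer unit normal to $K$ at $x$. The set $K^c$ is a $1$-convex body unless $K$ is a unit ball, and $L_j(a)^c$ is congruent to $L_{n-j}(b)$ for $a<1$.

We denote by $r(K)$ and $R(K)$ the inradius and the circumradius, and by $K_t=\{x : x+t\B\subseteq K\}$ the inner parallel body.

\begin{definition}[Potential]
The \emph{potential} of a $1$-convex body $K$ is the function
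\[
f_K(x)=\frac12\max_{y\in K^c}|x-y|^2.
\]
\end{definition}

Observe that $f_K-|x|^2/2$ is convex and Lipschitz, and that $K=\{f_K\le1/2\}$.

\begin{lemma}
\label{Lem:Basic}
For $t\ge0$, we have $\{\sqrt{2f_K}\le1+t\}\subseteq K+t\B$ and $\{\sqrt{2f_K}\le1-t\}\subseteq K_t$. Moreover, $R(K)^2\le2r(K)$.
\end{lemma}

\begin{proof}
If $x\notin K$, write $x=p+du$, where $p$ is the nearest point of $K$ and $d=\dist(x,K)$. Since $p-u\in K^c$, we get $\sqrt{2f_K(x)}\ge1+d$, which gives the first inclusion. The second one is the triangle inequality.

Place the center of an inscribed ball at the origin, and let $r=r(K)$. The origin is a convex combination of unit vectors $u_i$ with $ru_i\in\partial K$. Every $x\in K$ satisfies $|x+(1-r)u_i|^2\le1$. Averaging over $i$ yields $|x|^2\le1-(1-r)^2\le2r$.
\end{proof}

\subsection{Intrinsic volumes}

In terms of mixed volumes, $\kappa_nv_i(K)=V(K[i],\B[n-i])$. Thus
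\[
V_i(K)=\binom ni\frac{\kappa_n}{\kappa_{n-i}}v_i,\qquad |K+t\B|=\kappa_n\sum_{i=0}^n\binom ni v_it^{n-i}.
\]
Put $\tau_i=v_i/v_{i-1}$. The Alexandrov--Fenchel inequalities and the monotonicity of mixed volumes give
\begin{equation}
\label{Eq:AF}
1\ge\tau_1\ge\dots\ge\tau_n\ge r(K),\qquad v_i\le v_l\,\tau_l^{\,i-l}\quad\text{for all } i.
\end{equation}

It is convenient to replace $r_k(K)$ by an average over nearby indices. For $\gamma\in(0,1)$, let $X$ be a binomial random variable with parameters $(n,\gamma)$, and define $w_\gamma=w_\gamma(K)\in(0,1)$ by
\begin{equation}
\label{Eq:w}
\gamma n\log w_\gamma=\E\log v_X(K)+\tfrac12\log(1-\gamma).
\end{equation}
As $\gamma\to0$, we have $w_\gamma\to e^{-1/(2n)}r_1(K)$.

\begin{lemma}
\label{Lem:w}
If $1\le k\le n-1$ and $\gamma=k/n$, then
\[
w_\gamma(K)\ge r_k(K)\,(1-\gamma)^{1/(2k)}\exp\left(-\frac{2}{n\,r(K)}\right).
\]
\end{lemma}

\begin{proof}
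We first show that every convex body contained in $R\B$ satisfies
\begin{equation}
\label{Eq:Local}
v_{i+1}\ge\frac{v_i^2}{v_{i-1}}-\frac{R^2}{n-i}\,v_{i-1},\qquad 1\le i\le n-1.
\end{equation}
By approximation, assume that its support function $h$ is smooth on the unit sphere. Let $e_i$ be the elementary symmetric functions of $A=\nabla^2h+hI\ge0$, and let $T=\partial e_i/\partial A$. The tensor $T$ is divergence free because $A$ is a Codazzi tensor. It also satisfies $\tr(TA)=ie_i$, $\tr T=(n-i)e_{i-1}$ and $0\le T\le e_{i-1}I$.

Let $du$ be the uniform probability measure on the sphere, and put $dm=\binom{n-1}{i-1}^{-1}e_{i-1}\,du$. Then $\int dm=v_{i-1}$ and $\int h\,dm=v_i$. Integrating by parts,
\[
v_{i+1}=\binom{n-1}{i}^{-1}\int he_i\,du\ge\int h^2\,dm-\frac1{n-i}\int|\nabla h|^2\,dm.
\]
Since $|\nabla h|\le R$, the Cauchy--Schwarz inequality gives \eqref{Eq:Local}.

For $K$, \eqref{Eq:Local}, \eqref{Eq:AF} and Lemma~\ref{Lem:Basic} yield $\tau_i-\tau_{i+1}\le2/(n-i)$. Hence, with $r=r(K)$,
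\[
d_i:=\log\frac{\tau_i}{\tau_{i+1}}\le\frac{2}{r(n-i)}.
\]
The quantity $\log v_k+(i-k)\log\tau_k-\log v_i$ equals $\sum_{p=k}^{i-1}(i-p)d_p$ if $i\ge k$, and $\sum_{p=i+1}^{k-1}(p-i)d_p$ if $i<k$. Each sum has at most $|i-k|$ terms, and each term is at most $2|i-k|/(r(n-k))$. Since $X$ has mean $k$ and variance $k(n-k)/n$, we obtain $\E\log v_X\ge\log v_k-2k/(rn)$, as required.
\end{proof}

\subsection{Intrinsic volumes of $j$-lenses}

For $0<\gamma<\alpha\le1$, define $\phi_\gamma(\alpha)$ by
\begin{equation}
\label{Eq:phi}
\begin{aligned}
\gamma\log\phi_\gamma(\alpha)&=\int_0^\gamma\log\frac{\alpha-t}{1-t}\,dt\\
&=\alpha\log\alpha-(\alpha-\gamma)\log(\alpha-\gamma)+(1-\gamma)\log(1-\gamma).
\end{aligned}
\end{equation}
This function is increasing in $\alpha$, with $\phi_\gamma(\alpha)\le\alpha$ and $\phi_\gamma(1)=1$.

\begin{lemma}
\label{Lem:Lens}
Let $1/n\le\alpha<1$, $j=\lfloor\alpha n\rfloor$ and $0<a\le1$. Then, for all $q\in(0,1)$ and $1\le l\le n$,
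\begin{equation}
\label{Eq:LensUp}
v_l(L_j(a))\le2\,(1-qb)^lJ(\alpha,q)^n.
\end{equation}
If $k\ge1$ and $\gamma=k/n<\alpha$, then
\begin{equation}
\label{Eq:LensLow}
v_k(L_j(a))\ge\frac{\alpha-\gamma}{\alpha}\left(a^2\phi_\gamma(\alpha)\right)^{k/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\sqrt{1-q^2}$. The number $2\log J(\alpha,q)$ is the relative entropy of $(\alpha,1-\alpha)$ with respect to $(p^2,q^2)$. As a function of $(\alpha,p^2)$, it is nonnegative and convex, and it vanishes at the origin. Therefore, multiplying both $\alpha$ and $p^2$ by $j/(\alpha n)$ does not increase the right-hand side of \eqref{Eq:LensUp}. So it suffices to prove \eqref{Eq:LensUp} for $\alpha=j/n$.

Let $P=\{p|x'|+q|x''|\le1\}$. By the Cauchy--Schwarz inequality, $\B\subseteq P$ and $L_j(a)\subseteq(1-qb)P$. Thus $v_l(L_j(a))\le(1-qb)^lv_l(P)\le(1-qb)^lv_n(P)$. By \eqref{Eq:Stirling}, the ratio of $m!\,\kappa_m$ to $(2\pi m/e)^{m/2}$ lies in $[1,\sqrt2]$. Hence
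\[
v_n(P)=\frac{j!\,\kappa_j\,(n-j)!\,\kappa_{n-j}}{n!\,\kappa_n\,p^jq^{n-j}}\le2J(\alpha,q)^n.
\]

To prove \eqref{Eq:LensLow}, let $\xi_m=m\kappa_m/(\sqrt{2\pi}\,\kappa_{m-1})$. This is the mean length of a standard Gaussian vector in $\R^m$, so $\xi_m^2\le m$. Since $\xi_m\xi_{m+1}=m$, we also have $\xi_m^2\ge m^2/(m+1)$. The body $L_j(a)$ contains a $j$-dimensional disc of radius $a$. Therefore
\[
v_k(L_j(a))\ge a^k\prod_{i=0}^{k-1}\frac{\xi_{j-i}}{\xi_{n-i}}\ge a^k\,\frac{j+1-k}{j+1}\prod_{i=0}^{k-1}\left(\frac{j+1-i}{n-i}\right)^{1/2}.
\]
It remains to note that $j+1>\alpha n$ and that the integrand in \eqref{Eq:phi} is decreasing.
\end{proof}

\section{A monotonicity formula for Moreau envelopes}

Let $f\colon\R^n\to\R$ be convex. Its \emph{Moreau envelope} with parameter $s>0$ is
\[
f_s(x)=\min_y\left(f(y)+\frac{|x-y|^2}{2s}\right).
\]
We use the following standard properties (see \cite{RW}). The function $f_s(x)$ is $C^1$ in $(s,x)$, the map $\nabla f_s$ is Lipschitz, and $\partial_sf_s=-\frac12|\nabla f_s|^2$. If $f-|x|^2/2$ is convex, then almost everywhere
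\begin{equation}
\label{Eq:Pinch}
\frac1{1+s}\,I\le\nabla^2f_s\le\frac1s\,I.
\end{equation}

We also need the functional form of the affine isoperimetric inequality, due to Artstein-Avidan, Klartag, Sch\"utt and Werner.

\begin{theorem}[Inverse logarithmic Sobolev inequality, \cite{AKSW}]
\label{Thm:AKSW}
Let $e^{-U}$ be a probability density on $\R^n$, where $U$ is convex and smooth. Then
\[
\int\log\det(\nabla^2U)\,e^{-U}dx\le n\log(2\pi e)-2\int Ue^{-U}dx.
\]
\end{theorem}

By mollification and dominated convergence, the inequality also holds if $U$ is $C^{1,1}$ and its Hessian lies between two positive multiples of $I$.

Bobkov, Gentil and Ledoux \cite{BGL} derived hypercontractivity of the semigroup $f\mapsto f_s$ from the usual logarithmic Sobolev inequality. We differentiate along the semigroup as they do, but use the inverse inequality together with both bounds in \eqref{Eq:Pinch}.

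\begin{theorem}[Monotonicity formula]
\label{Thm:Mono}
Let $f\colon\R^n\to\R$ be such that $f-|x|^2/2$ is convex, and fix $\omega>0$. For $\mu>0$, put
\[
\beta=n\omega\mu,\qquad s=\frac1{e^\mu-1},\qquad \Phi_\omega(\mu)=\log\frac{\beta}{2\pi(1+s)}+\frac2n\log\int_{\R^n}e^{-\beta f_s}dx.
\]
Then $\Phi_\omega(\mu)/\mu$ is non-decreasing in $\mu$.
\end{theorem}

\begin{proof}
Let $e^{-U}$ be the probability density proportional to $e^{-\beta f_s}$, and let $\E$ be the corresponding expectation. Put $M=(1+s)\nabla^2f_s$. By \eqref{Eq:Pinch}, the eigenvalues of $M$ lie in $[1,e^\mu]$. The same bounds allow us to differentiate under the integral sign and to integrate by parts. In particular, $\beta\,\E|\nabla f_s|^2=\E\Delta f_s$. Since $ds/d\mu=-s(1+s)$, we find
\[
\mu\Phi_\omega'(\mu)=1+\mu s-\frac{2\beta}{n}\E f_s-\frac{\mu s}{n}\E\tr M.
\]
As $U=\beta f_s+\log\int e^{-\beta f_s}dx$, this gives
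\begin{align*}
n\left(\mu\Phi_\omega'-\Phi_\omega\right)&=n\log(2\pi e)-2\E U-n\log\frac\beta{1+s}-\mu s\,\E\tr(M-I)\\
&\ge\E\left[\log\det M-\frac{\mu}{e^\mu-1}\tr(M-I)\right],
\end{align*}
where we applied Theorem~\ref{Thm:AKSW} with $\nabla^2U=\frac{\beta}{1+s}M$. The last expression is nonnegative, because the logarithm lies above its chord on $[1,e^\mu]$.
\end{proof}

\begin{remark}
Let $f$ be equal to $(|x|^2+b^2)/2$ on $\R^j$ and to $+\infty$ elsewhere. Then $\Phi_\omega(\mu)/\mu$ is the constant $-(1-j/n+\omega b^2)$, and $\{f\le1/2\}$ is the disc that generates $L_j(a)$. This is how $j$-lenses enter the argument.
\end{remark}

From now on, $\Phi_\omega$ is the function associated with $f=f_K$.

\section{Parallel bodies and an explicit reverse inequality}

In this section, we bound $\Phi_\omega$ from both sides by intrinsic volumes of $K$, and then combine the two bounds.

\begin{lemma}[Lower bound]
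\label{Lem:Lower}
For all $\omega,\nu>0$ and $\gamma\in(0,1)$,
\[
\Phi_\omega(\nu)\ge-\nu(1+\omega)+\gamma\log\frac{e\,\omega\nu(e^\nu-1)\,w_\gamma^2}{\gamma^2}-(1-\gamma)\log(1-\gamma).
\]
\end{lemma}

\begin{proof}
Let $\beta$ and $s$ correspond to $\mu=\nu$, and put $z=\sqrt{\beta/(2\pi s)}$. Since $f\le1/2$ on $K$, we have $f_s(x)\le\frac12+\dist(x,K)^2/(2s)$. Hadwiger's formula for the Wills functional \cite{Had} states that
\[
\int_{\R^n} e^{-\pi z^2\dist(x,K)^2}dx=\sum_{i=0}^nz^{i-n}V_i(K).
\]
As $s/(1+s)=e^{-\nu}$, it follows that $\Phi_\omega(\nu)\ge-\nu(1+\omega)+\frac2n\log\sum_iz^iV_i(K)$.

With $X$ as in \eqref{Eq:w}, Jensen's inequality and the concavity of $\log\kappa_x$ give
\begin{align*}
\log\sum_iz^iV_i(K)&=\log\E\,\frac{z^X\kappa_nv_X}{\gamma^X(1-\gamma)^{n-X}\kappa_{n-X}}\\
&\ge\gamma n\log\frac z\gamma-(1-\gamma)n\log(1-\gamma)+\log\frac{\kappa_n}{\kappa_{(1-\gamma)n}}+\E\log v_X.
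\end{align*}
Since $\sigma(x)/\sqrt x$ decreases, \eqref{Eq:Stirling} yields
\[
\frac{\kappa_n}{\kappa_{(1-\gamma)n}}\ge\left(\frac{2\pi e}{n}\right)^{\gamma n/2}(1-\gamma)^{((1-\gamma)n+1)/2}.
\]
Substituting $2\pi z^2/n=\omega\nu(e^\nu-1)$ completes the proof.
\end{proof}

For $\delta\in(0,1]$ and $\tau>0$, put
\[
\Theta(\delta,\tau)=\left[\frac\tau\delta\left(1+\frac{1-\delta}{\delta}\,\tau\right)\right]^{-1},\qquad \theta_l(K)=\Theta(l/n,\tau_l).
\]
The function $\Theta$ is increasing in $\delta$ and decreasing in $\tau$. By \eqref{Eq:AF}, $\theta_l(K)\le1/r(K)$.

\begin{lemma}[Upper bound]
\label{Lem:Upper}
Let $1\le l\le n$. Suppose that $\alpha,b\in(0,1)$ and $\omega,\mu>0$ satisfy
\begin{gather}
\omega\mu(1-e^{-\mu})=\theta_l(K),\qquad \omega\mu b^2=(1-\alpha)(e^\mu-1),\label{Eq:H1}\\
\Phi_\omega(\mu)\ge-\mu(1-\alpha+\omega b^2).\label{Eq:H2}
\end{gather}
Put $N=\alpha+(1-\alpha)e^\mu$ and $q=\sqrt{(1-\alpha)e^\mu/N}$. Then
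\begin{equation}
\label{Eq:Key}
v_l(K)\ge\frac1{\sqrt2}\,(1-qb)^lJ(\alpha,q)^n.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=l/n$, $\tau=\tau_l$, $\rho=\tau/\delta$ and $R=1+\rho-\tau$. Then $\theta:=\theta_l(K)=1/(\rho R)$.

By Steiner's formula and \eqref{Eq:AF}, $|K+t\B|\le\kappa_nv_l\tau^{-l}(\tau+t)^n$ for $t\ge0$. If $K_t$ is nonempty, then $K_t+t\B\subseteq K$, and Minkowski's first inequality gives
\[
|K|\ge V(K_t+t\B,K[n-1])\ge|K_t|^{1/n}|K|^{1-1/n}+t\kappa_nv_{n-1}.
\]
Hence $|K_t|\le\kappa_nv_n(1-t/\tau_n)^n\le\kappa_nv_l\tau^{-l}(\tau-t)^n$. Using Lemma~\ref{Lem:Basic} and the inequality $\sqrt{2y}\le R+(y-R^2/2)/R$, we conclude that, for all $y\ge0$,
\[
|\{f\le y\}|\le\kappa_nv_l\tau^{-l}\left(\sqrt{2y}-1+\tau\right)_+^n\le\kappa_nv_l\tau^{-l}\rho^n\left(1+\theta(y-R^2/2)\right)_+^n.
\]
Integrating against $n\theta e^{-n\theta y}dy$, we get
\[
\int e^{-n\theta f}dx\le\kappa_nv_l\tau^{-l}\rho^ne^{-n\theta R^2/2}\sigma(n).
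\]

The Moreau envelope of $|x-y|^2/2$ is $|x-y|^2/(2(1+s))$, and $f$ is a maximum of such functions. Therefore $f_s\ge f/(1+s)$. Since $\beta/(1+s)=n\theta$ by \eqref{Eq:H1}, the last estimate and \eqref{Eq:Stirling} imply
\begin{equation}
\label{Eq:Up}
\Phi_\omega(\mu)\le\frac2n\log\left(\sqrt2\,v_l\right)-2\delta\log\tau+2\log\rho+1+\log\theta-\theta R^2.
\end{equation}

On the other hand, \eqref{Eq:H1} and the definition of $q$ give
\[
\omega\mu b^2=N-1,\qquad qb\sqrt{\theta N}=N-1,\qquad 2\log J(\alpha,q)=\log N-(1-\alpha)\mu.
\]
Thus \eqref{Eq:H2} reads $\Phi_\omega(\mu)\ge2\log J(\alpha,q)-\log N-N+1$. Furthermore,
\begin{align*}
\log(\theta N)+2\log(R-qb)&=2\log\left(1+R\sqrt{\theta N}-N\right)\\
&\le2R\sqrt{\theta N}-2N\le\theta R^2-N.
\end{align*}
Inserting these two inequalities into \eqref{Eq:Up}, we arrive at
\[
\frac1n\log\left(\sqrt2\,v_l\right)\ge\log J(\alpha,q)+\delta\log\tau+\log\frac{R-qb}{\rho}.
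\]
Finally, by the weighted arithmetic--geometric mean inequality,
\[
\frac{R-qb}{\rho}=\delta\,\frac{1-qb}{\tau}+1-\delta\ge\left(\frac{1-qb}{\tau}\right)^\delta,
\]
and \eqref{Eq:Key} follows.
\end{proof}

In view of Lemma~\ref{Lem:Lens}, the next theorem compares $K$ with a $j$-lens of the possibly fractional order $j=\alpha n$. It places no restriction on the size of $K$.

\begin{theorem}[Explicit reverse inequality]
\label{Thm:Explicit}
Let $K\subset\R^n$ be a $1$-convex body, let $1\le l\le n$ and $0<\gamma<l/n$, and put $w=w_\gamma(K)$. Then \eqref{Eq:Key} holds for some $\alpha\in(\gamma,1)$ and $a,q\in(0,1)$ such that
\begin{equation}
\label{Eq:Params}
a^2\phi_\gamma(\alpha)=w^2,\qquad w^2\le a^2\le\frac{\alpha-\gamma}{1-\gamma},\qquad \frac{q^2}{b^2}\le\frac2{w^2}+\frac1{r(K)}.
\end{equation}
\end{theorem}

\begin{proof}
Regard $a$ as a function of $\alpha$, defined by the first relation in \eqref{Eq:Params}. It decreases to $w<1$ as $\alpha\to1$. Hence there is a unique $\alpha_*\in(\gamma,1)$ at which $a^2=(\alpha-\gamma)/(1-\gamma)$, and the second relation holds on $[\alpha_*,1)$. For $\alpha$ in this interval, define $\nu$, $\omega$ and $\mu$ by
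\[
e^\nu=\frac{\alpha}{\alpha-\gamma},\qquad \omega=\frac{\gamma}{\nu a^2},\qquad \frac{e^\mu-1}{\mu}=\frac{\omega b^2}{1-\alpha}.
\]
The inequality $a^2\le(\alpha-\gamma)/(1-\gamma)$ is equivalent to
\[
\frac{\omega b^2}{1-\alpha}\ge\frac{\omega a^2}{\alpha-\gamma}=\frac{e^\nu-1}{\nu}.
\]
So $\mu$ is well defined and $\mu\ge\nu$, with equality at $\alpha_*$.

By Lemma~\ref{Lem:Lower} and \eqref{Eq:phi},
\begin{align*}
\Phi_\omega(\nu)&\ge-\nu(1+\omega)+\gamma+\gamma\log\frac{\phi_\gamma(\alpha)}{\alpha-\gamma}-(1-\gamma)\log(1-\gamma)\\
&=-\nu(1+\omega)+\gamma+\alpha\nu=-\nu(1-\alpha+\omega b^2).
\end{align*}
Theorem~\ref{Thm:Mono} now shows that \eqref{Eq:H2} holds for every $\alpha\in[\alpha_*,1)$. The second equation in \eqref{Eq:H1} holds by construction.

The function $\alpha\mapsto\omega\mu(1-e^{-\mu})$ is continuous. It tends to infinity as $\alpha\to1$, since $\omega$ and $b$ have positive limits. At $\alpha_*$, it equals $\gamma^2/(a_*^2\alpha_*)=\Theta(\gamma,a_*^2)$, where $a_*=a(\alpha_*)$. We distinguish two cases.

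Assume first that $\theta_l(K)\ge\Theta(\gamma,a_*^2)$. Then the first equation in \eqref{Eq:H1} holds for some $\alpha$, and Lemma~\ref{Lem:Upper} gives \eqref{Eq:Key}. Since $\nu\ge\gamma$, we have $\omega\le1/w^2$. As $N\ge1$,
\[
\frac{q^2}{b^2}\le\frac{\omega\mu}{1-e^{-\mu}}\le\omega(1+\mu)\le2\omega+\omega\mu(1-e^{-\mu})\le\frac2{w^2}+\frac1{r(K)}.
\]

Assume now that $\theta_l(K)<\Theta(\gamma,a_*^2)$. Since $l/n>\gamma$, the monotonicity of $\Theta$ forces $\tau_l>a_*^2$. Take $\alpha=\alpha_*$ and $q=b$. Then $1-\alpha=(1-\gamma)b^2$, and \eqref{Eq:phi} becomes $\phi_\gamma(\alpha)^\gamma=a^{2\gamma}J(\alpha,q)^2$. Hence $w^{\gamma n}=a^{2\gamma n}J(\alpha,q)^n$. By \eqref{Eq:AF} and \eqref{Eq:w}, we also have $w^{\gamma n}\le v_l\tau_l^{\gamma n-l}$. Therefore
\[
v_l\ge w^{\gamma n}a^{2(l-\gamma n)}=a^{2l}J(\alpha,q)^n=(1-qb)^lJ(\alpha,q)^n.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}
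\label{Sec:Main}

It remains to pass from a fractional order to an integer one. In this section, $C$ and $C_1$ denote positive constants depending only on $w_0$, and $C$ may change from line to line.

By Lemma~\ref{Lem:Basic}, $r(K)\ge w_0^2/2$. For each $j$, the bodies $L_j(a)$ increase continuously from a point to $\B$, so one of them has the same $V_k$ as $K$. Moreover, $v_l(K)\ge(w_0^2/2)^n$, while $v_l\le1$ for all $1$-convex bodies. This settles any bounded range of dimensions, and we may assume that $n$ is large in terms of $w_0$.

Put $\gamma=k/n$ and $\eps=-\frac1k\log(1-\gamma)$. Since $-\gamma^{-1}\log(1-\gamma)$ increases with $\gamma$,
\begin{equation}
\label{Eq:eps}
\frac1n\le\eps\le\frac2n\log\frac{2n}{n-k}.
\end{equation}
In particular, $\eps$ is small. By Lemma~\ref{Lem:w},
\[
w:=w_\gamma(K)\ge r_k(K)\,e^{-C\eps}\ge w_0/2.
\]

Let $\alpha,a,q$ be given by Theorem~\ref{Thm:Explicit}, and let $j=\lfloor\alpha n\rfloor$. Then $k\le j\le n-1$. By \eqref{Eq:Params} and Bernoulli's inequality,
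\[
\frac\alpha{\alpha-\gamma}\le1+\frac{\gamma}{w^2(1-\gamma)}\le(1-\gamma)^{-1/w^2}\le e^{Ck\eps}.
\]
Put $\tilde a=\min\{1,ae^{C_1\eps}\}$ and $\tilde b=\sqrt{1-\tilde a^2}$. If $C_1$ is large enough, then
\begin{equation}
\label{Eq:atilde}
\tilde a=1\qquad\text{or}\qquad\frac{\alpha-\gamma}{\alpha}\left(\tilde a^2\phi_\gamma(\alpha)\right)^{k/2}\ge v_k(K).
\end{equation}
In either case, $v_k(L_j(\tilde a))\ge v_k(K)$, because $L_j(1)=\B$ and because of \eqref{Eq:LensLow}.

By \eqref{Eq:Params}, $q\le Cb$. Since $1-qb\ge1-b\ge a^2/2$, we have
\[
q(b-\tilde b)\le C(b^2-\tilde b^2)\le C\eps a^2\le C\eps(1-qb).
\]
Thus $1-q\tilde b\le e^{C\eps}(1-qb)$. Combining this with \eqref{Eq:LensUp}, \eqref{Eq:Key} and \eqref{Eq:eps}, we obtain
\begin{equation}
\label{Eq:Final}
v_l(L_j(\tilde a))\le2(1-q\tilde b)^lJ(\alpha,q)^n\le2\sqrt2\,e^{Cn\eps}v_l(K)\le\left(\frac{2n}{n-k}\right)^Cv_l(K).
\end{equation}
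Finally, decrease $\tilde a$ until the $k$-th intrinsic volume of the $j$-lens equals $V_k(K)$. This does not increase its $l$-th intrinsic volume. \qed

\section{Proof of the reverse Urysohn inequality}

Let $r_1(K)=w$. Since $e^{-1/(2n)}>1-1/(2n)$, we have $w_\gamma(K)\ge w-w/(2n)$ for small $\gamma$. Apply Theorem~\ref{Thm:Explicit} with this $\gamma$ and with $l=n$. The resulting parameters satisfy $\alpha a^2\ge a^2\phi_\gamma(\alpha)=w_\gamma(K)^2$. Hence \eqref{Eq:Key} gives the first assertion of Theorem~\ref{Thm:A}.

Consider the function $(1-qb)J(\alpha,q)$ on the set that defines $\Psi(w)$. Since $J\ge1$, it is at least $w^2/2$. At the point $\alpha=a^2=1-q^2=w$, it equals $w$ and has a negative derivative in $q$. Therefore $0<\Psi(w)<w$.

This function extends lower semicontinuously to the closure of the set. It is at least $1$ if $a=1$. It equals $(1-qb)/\sqrt{1-q^2}\ge a\ge w$ if $\alpha=1$. It is infinite if $\alpha<1$ and $q\in\{0,1\}$. So the infimum is attained at a point $(\alpha,a,q)\in(0,1)^3$, which depends only on $w$.

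For large $n$, \eqref{Eq:LensLow} and \eqref{Eq:LensUp} show that $L=L_{\lfloor\alpha n\rfloor}(a+C/n)$ satisfies $v_1(L)\ge w$ and $v_n(L)\le C'\Psi(w)^n$, with $C,C'$ depending only on $w$. Shrinking the radius of $L$ gives the upper bound for $m_n(w)$.

For the lower bound, run the argument of Section~\ref{Sec:Main} with $k=1$, $l=n$ and $w_0=w$. By \eqref{Eq:atilde}, either $\tilde a=1$ or $\alpha\tilde a^2\ge w^2$. In both cases $(1-q\tilde b)J(\alpha,q)\ge\Psi(w)$, and \eqref{Eq:Final} yields $\Psi(w)^n\le Cv_n(K)$. The finitely many remaining dimensions only affect the constants. \qed

\begin{remark}
For lenses and spindles of mean width $2w$, the volume radius tends to $w$ as $n\to\infty$. Indeed, $L_1(a)$ contains $(1-b)\B$, and its support function is at most $a|u_1|+1-b$. The lens $L_{n-1}(a)$ lies in $a\B$ and contains a cone of radius $a$ and height $1-b$. Since $\Psi(w)<w$, the volumes of both exceed $m_n(w)$ by an exponential factor.
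\end{remark}

\section{Proof of the Mahler-type inequality}

In this section, we prove Theorem~\ref{Thm:B} by applying the monotonicity formula to $K$ and $K^c$ with the same $\omega$. A superscript $c$ marks the objects associated with $K^c$.

We have $2\min f^c=R(K)^2\ge w_0^2$. By Lemma~\ref{Lem:Basic}, $2\min f=R(K^c)^2\ge(1-r(K))^2\ge w_0^2$. By the same lemma, both bodies have inradius at least $w_0^2/2$. As before, we may assume that $n$ is large.

Let $F=f-|x|^2/2$. Completing the square gives
\[
f_s((1+s)z)=\frac{1+s}{2}|z|^2+F_{s/(1+s)}(z).
\]
Thus $\Phi_\omega(\mu)=\frac2n\log\E e^{-\beta F_{s/(1+s)}(Z)}$, where $Z$ is a centered Gaussian vector with covariance $I/(\beta(1+s))$. Apply Jensen's inequality and let $\mu\to0$. Since $F$ is Lipschitz and $\beta(1+s)\to n\omega$, Theorem~\ref{Thm:Mono} gives, for every $\mu>0$,
\begin{equation}
\label{Eq:g}
\Phi_\omega(\mu)\ge-\mu g,\qquad g=g(\omega):=2\omega\,\E F_1(Z_\omega),
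\end{equation}
where $Z_\omega$ is centered Gaussian with covariance $I/(n\omega)$. The function $F_1$ is convex and $F_1(0)=\min f$. Hence $g\ge\omega w_0^2$, and likewise $g^c\ge\omega w_0^2$.

We claim that
\begin{equation}
\label{Eq:gg}
g+g^c\le1+\omega.
\end{equation}
Fix $z$, and let $x$ attain the minimum in $F_1(z)=\min_x\left(f(x)-\langle x,z\rangle\right)+|z|^2/2$. Then $z$ is a subgradient of $f$ at $x$. So $y=x-z$ is a convex combination $\sum t_iy_i$ of points of $K^c$ farthest from $x$. Put $d=\sum t_i|y_i-y|^2$. For every $p\in\R^n$,
\[
\sum t_i|p-y_i|^2=|p-y|^2+d.
\]
Taking $p=x$ gives $2f(x)=|z|^2+d$, and taking $p\in K$ gives $2f^c(y)\le1-d$. Therefore
\[
F_1(z)+F^c_1(-z)\le f(x)+f^c(y)-\langle x-y,z\rangle+|z|^2\le\frac{1+|z|^2}{2}.
\]
Since $\E|Z_\omega|^2=1/\omega$, the claim follows.

Put $g'=1+\omega-g\ge g^c$ and $\chi(\mu)=(e^\mu-1)/\mu$. Define $\mu$ and $\mu'$ as functions of $\omega$ by
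\[
\omega\mu(1-e^{-\mu})=\theta_n(K),\qquad \omega\mu'(1-e^{-\mu'})=\theta_k(K^c).
\]
There is $\omega>0$ for which
\begin{equation}
\label{Eq:omega}
\frac{g}{1+\chi(\mu)}+\frac{g'}{1+\chi(\mu')}=1,
\end{equation}
because the left-hand side is continuous, tends to $0$ as $\omega\to0$, and tends to infinity as $\omega\to\infty$. Denote the two summands by $1-\alpha$ and $\alpha$, and define $a,b>0$ by
\[
\omega b^2=(1-\alpha)\chi(\mu),\qquad \omega a^2=\alpha\chi(\mu').
\]
Then $g=1-\alpha+\omega b^2$ and $g'=\alpha+\omega a^2$, so that $a^2+b^2=1$. By \eqref{Eq:g}, Lemma~\ref{Lem:Upper} applies to $K$ with the parameters $(\alpha,b,\omega,\mu)$, and to $K^c$ with $(1-\alpha,a,\omega,\mu')$. It yields $q,q'$ such that
\[
\sqrt2\,v_n(K)\ge(1-qb)^nJ(\alpha,q)^n,\qquad \sqrt2\,v_k(K^c)\ge(1-q'a)^kJ(1-\alpha,q')^n.
\]

Since $\chi\ge1$, \eqref{Eq:omega} implies $\omega\ge1$. As $\theta_n(K),\theta_k(K^c)\le2/w_0^2$, the numbers $\mu,\mu'$ are bounded in terms of $w_0$. By \eqref{Eq:omega}, so is $\omega$. Together with $g,g'\ge w_0^2$, this shows that $\alpha,a,q,q'$ lie in a compact subset of $(0,1)$ depending only on $w_0$. Near such points, $\log J$, $\log(1-qb)$ and $\log(1-q'a)$ are uniformly Lipschitz, and the derivative of $\log(1-qb)$ in $a$ is bounded below by a positive constant.

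Let $j=\lfloor\alpha n\rfloor$ and $L=L_j(a-C_1/n)$. If $C_1=C_1(w_0)$ is large enough, then \eqref{Eq:LensUp}, applied to $L$ and to the $(n-j)$-lens $L^c$, gives
\[
v_n(L)\le v_n(K),\qquad v_k(L^c)\le Cv_k(K^c).
\]
Now increase the radius of $L$ until $|L|=|K|$. This only makes $L^c$ smaller. \qed

\section{Exact minimizers for small and large bodies}

In this section, we prove Theorem~\ref{Thm:C}. Here the positive constants $c,C$ depend only on $n$.

Let $\Sigma=L_1(a)$ with $a\le1/2$, and let $\pm e$ be the directions of its vertices. Write unit vectors as $u=e\sin t+\zeta\cos t$, where $\zeta\perp e$ and $|t|\le\pi/2$, and put $t_0=\arcsin a$. The support function of $\Sigma$ is the $C^{1,1}$ function
\[
h_\Sigma=1-b\cos t\quad\text{for } |t|\le t_0,\qquad h_\Sigma=a|\sin t|\quad\text{for } |t|\ge t_0.
\]
The principal radii of curvature vanish for $|t|>t_0$. For $|t|<t_0$, they are $1$ and $1-b/\cos t$, the latter with multiplicity $n-2$. Thus, for $1\le i\le n-1$, the $i$-th area measure of $\Sigma$ is supported in $\{|t|\le t_0\}$. Its density is at most $Ca^{2i-2}$, and it is at least $ca^{2i-2}$ for $|t|\le t_0/2$. Integrating $\partial_ah_\Sigma$ against the area measures, we get
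\begin{equation}
\label{Eq:Spindle}
\frac{d}{da}v_1(L_1(a))\ge c,\qquad 0\le\frac d{da}v_i(L_1(a))\le Ca^{2i-2}\quad\text{for } 2\le i\le n.
\end{equation}

\begin{lemma}
\label{Lem:Spindle}
Let $M$ be a $1$-convex body of diameter $2a\le1$, and let $\Sigma\subseteq M$ be the spindle whose vertices are the endpoints of a diameter. Put $\Delta_i=v_i(M)-v_i(\Sigma)$. There is $H\ge0$, which vanishes only if $M=\Sigma$, such that
\[
0\le\Delta_i\le Ca^{i-1}H\quad\text{for } i\ge1,\qquad \Delta_i\ge ca^{2i-3}H\quad\text{for } i\ge2.
\]
\end{lemma}

\begin{proof}
Center $\Sigma$ at the origin, and let $g=h_M-h_\Sigma$. Then $0\le g\le2a$ and $g(\pm e)=0$. Let $m(\zeta)$ be the maximum of $g$ on the meridian determined by $\zeta$, and put $H=\int m(\zeta)\,d\zeta$.

On each of the two caps $\{\pm t\ge t_0\}$, the function $g$ is the restriction of a sublinear function that vanishes at the pole. Hence $m(\zeta)$ is attained for some $|t|\le t_0$. Since $1-h_M$ is a support function, $\partial_t^2g+g\le0$ for $|t|<t_0$ in the sense of distributions. So $g$ is concave in $t$ on this interval, and $g\ge m(\zeta)/4$ for $|t|\le t_0/2$.

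Extend mixed volumes linearly to differences of support functions. We have shown that $\Delta_1\le CH$ and
\begin{equation}
\label{Eq:Mixed}
ca^{2i-1}H\le V(g,\Sigma[i],\B[n-1-i])\le Ca^{2i-1}H,\qquad 1\le i\le n-1.
\end{equation}
All terms of the sum
\[
\kappa_n\Delta_i=\sum_{p=0}^{i-1}V(g,M[p],\Sigma[i-1-p],\B[n-i])
\]
are nonnegative, and the term $p=0$ gives the lower bound.

For every $(n-2)$-tuple $\mathcal C$ of convex bodies, the Alexandrov--Fenchel inequality yields
\[
V(g,g,\mathcal C)\le\frac{V(g,\B,\mathcal C)^2}{V(\B,\B,\mathcal C)}\le2aV(g,\B,\mathcal C).
\]
In other words, $V(g,M,\mathcal C)\le V(g,\Sigma+2a\B,\mathcal C)$. Replacing the copies of $M$ one at a time, we obtain
\[
\kappa_n\Delta_i\le i\,V(g,(\Sigma+2a\B)[i-1],\B[n-i]).
\]
Expanding the right-hand side and using \eqref{Eq:Mixed} and $\Delta_1\le CH$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
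We may assume that $K$ is not a unit ball. Put $M=K^c$ and $\Sigma^*=L^c$ in case~(1), and put $M=K$ and $\Sigma^*=L$ in case~(2). In both cases $\Sigma^*$ is a spindle, say of radius $a^*$. Since $v_1(K^c)=1-v_1(K)\le1-r_k(K)$, we have $v_1(M)\le\eps_n$ in both cases. Hence the diameter $2a$ of $M$ is at most $C\eps_n$. Let $\Sigma$, $\Delta_i$ and $H$ be as in Lemma~\ref{Lem:Spindle}.

The inclusion $\Sigma\subseteq M$ and the equality $v_k(K)=v_k(L)$ give $a\le a^*$. We also have $ca^*\le v_1(\Sigma^*)\le Ca$. The last inequality is clear in case~(2). In case~(1), it follows from
\[
v_1(\Sigma^*)=1-v_1(L)\le1-v_k(K)\le1-(1-2a)^k.
\]
By \eqref{Eq:Spindle}, the numbers $\Delta_i^*=v_i(\Sigma^*)-v_i(\Sigma)$ therefore satisfy $0\le\Delta_i^*\le Ca^{2i-2}\Delta_1^*$.

In case~(2), $\Delta_1^*=\Delta_1\le CH$, and so
\[
v_l(K)-v_l(L)=\Delta_l-\Delta_l^*\ge a^{2l-3}(c-Ca)H.
\]

In case~(1), the identity $h_K=1-h_{-M}$ and its analogue for $L$ give
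\begin{equation}
\label{Eq:Dual}
v_p(K)-v_p(L)=\sum_{i=1}^p(-1)^i\binom pi\left(\Delta_i-\Delta_i^*\right),\qquad 1\le p\le n.
\end{equation}
For $p=k$, the left-hand side vanishes, whence $\Delta_1^*\le CH+Ca^2\Delta_1^*$. For small $a$, it follows that $\Delta_1^*\le CH$ and that $\Delta_i^*\le Ca^2H$ for $i\ge2$. Divide \eqref{Eq:Dual} by $p$, and subtract the result for $p=k$ from the one for $p=l$. The terms with $i=1$ cancel, and we are left with
\[
\frac{v_l(K)-v_l(L)}{l}\ge\frac{l-k}{2}\Delta_2-Ca^2H\ge a(c-Ca)H.
\]

Thus, if $\eps_n$ is small, in both cases $v_l(K)>v_l(L)$ unless $H=0$. If $H=0$, then $M=\Sigma$ and $a=a^*$, so $K$ is congruent to $L$.
\end{proof}

\begin{remark}
It remains open whether the factor in the Main Theorem can be replaced by $1$, that is, whether some $j$-lens is always an exact minimizer. Our argument cannot give this, since the passage between sublevel sets and integrals in Lemmas~\ref{Lem:Lower} and~\ref{Lem:Upper} is not an equality for $j$-lenses.
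\end{remark}

\begin{thebibliography}{99}

\bibitem{AAF} S.~Artstein-Avidan, D.~I.~Florentin, \emph{An in-depth study of ball-bodies}, arXiv:2505.09200.

\bibitem{AKSW} S.~Artstein-Avidan, B.~Klartag, C.~Sch\"utt, E.~Werner, \emph{Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{262} (2012), 4181--4204.

\bibitem{Bez21} K.~Bezdek, \emph{Volumetric bounds for intersections of congruent balls}, arXiv:1912.05118.

\bibitem{Bez23} K.~Bezdek, \emph{On a Blaschke--Santal\'o-type inequality for $r$-ball bodies}, arXiv:2305.14155.

\bibitem{BLN} K.~Bezdek, Z.~L\'angi, M.~Nasz\'odi, \emph{Selected topics from the theory of intersections of balls}, Discrete Appl. Math. \textbf{382} (2026), 60--82.

\bibitem{BGL} S.~Bobkov, I.~Gentil, M.~Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. \textbf{80} (2001), 669--696.

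\bibitem{BorDr} A.~Borisenko, K.~Drach, \emph{Isoperimetric inequality for curves with curvature bounded below}, Math. Notes \textbf{95} (2014), 590--598.

\bibitem{DST} K.~Drach, G.~Solanes, K.~Tatarko, \emph{A reverse isoperimetric inequality in three-dimensional space forms}, arXiv:2603.08132.

\bibitem{DT} K.~Drach, K.~Tatarko, \emph{Reverse isoperimetric problems under curvature constraints}, arXiv:2303.02294.

\bibitem{DTB} K.~Drach, K.~Tatarko, \emph{A solution to Bezdek's conjecture}, arXiv:2511.11901.

\bibitem{DT26} K.~Drach, K.~Tatarko, \emph{A complete solution to the reverse isoperimetric problem for $\lambda$-convex bodies}, arXiv:2610.40291.

\bibitem{FKV} F.~Fodor, \'A.~Kurusa, V.~V\'igh, \emph{Inequalities for hyperconvex sets}, Adv. Geom. \textbf{16} (2016), 337--348.

\bibitem{Had} H.~Hadwiger, \emph{Das Wills'sche Funktional}, Monatsh. Math. \textbf{79} (1975), 213--221.

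\bibitem{PPV} G.~Paouris, P.~Pivovarov, P.~Valettas, \emph{On a quantitative reversal of Alexandrov's inequality}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3309--3324.

\bibitem{RW} R.~T.~Rockafellar, R.~J.-B.~Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Schramm} O.~Schramm, \emph{On the volume of sets having constant width}, Israel J. Math. \textbf{63} (1988), 178--182.

\end{thebibliography}

\end{document}
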